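\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,left=30mm,right=30mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The critical exponent for bipolar relaxation]{The critical adiabatic exponent for the relaxation limit of bipolar fluid models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The high-friction limit from the bipolar Euler-Poisson system to the bipolar drift-diffusion system is shown to have a critical adiabatic exponent, equal to $\gamma_*=d(4d-5)/(2d^2+d-4)$ in dimension $d\ge3$. If both fluids have exponent at least $\gamma_*$, well-prepared dissipative weak solutions converge to the strong solution of the limit system, with a quantitative rate. If both exponents are below $\gamma_*$, there are well-prepared dissipative weak solutions that stay frozen while the solution of the limit system evolves.
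\end{abstract}

\maketitle

\section{Introduction}

The question addressed here is for which pressure laws the bipolar drift-diffusion system
\begin{equation}\label{BDD}
\begin{dcases}
\rho_t=\nabla\cdot\big(\nabla p_1(\rho)+\rho\nabla\phi\big)\\
n_t=\nabla\cdot\big(\nabla p_2(n)-n\nabla\phi\big)\\
-\Delta\phi=\rho-n
\end{dcases}
\end{equation}
describes the limit $\varepsilon\to0$ of the bipolar Euler-Poisson system
\begin{equation}\label{BEP}
\begin{dcases}
\rho_t+\nabla\cdot(\rho u)=0\\
\varepsilon(\rho u)_t+\varepsilon\nabla\cdot(\rho u\otimes u)+\nabla p_1(\rho)=-\rho\nabla\phi-\rho u\\
n_t+\nabla\cdot(nv)=0\\
\varepsilon(nv)_t+\varepsilon\nabla\cdot(nv\otimes v)+\nabla p_2(n)=n\nabla\phi-nv\\
-\Delta\phi=\rho-n.
\end{dcases}
\end{equation}
Both are posed in $]0,T[\times\Omega$, with $\Omega\subset\R^d$ a smooth bounded domain and $d\ge3$. The mass fluxes and the electric field have zero normal component on $\partial\Omega$, and $p_i(r)$ grows like $r^{\gamma_i}$, $\gamma_i>1$.

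Alves and Tzavaras \cite{AT} proved by the relative energy method that dissipative weak solutions of \eqref{BEP} converge to strong solutions of \eqref{BDD} when $\gamma_1,\gamma_2\ge2-\frac1d$. This extended the single-species theory of Lattanzio and Tzavaras \cite{LT13,LT17}. The method was later applied to other limits of the bipolar system \cite{AT2} and to bipolar Euler-Riesz systems \cite{AH}. The restriction on the exponents comes from the electric force. At a fixed time, the Hardy-Littlewood-Sobolev inequality bounds $\rho\nabla\phi$ in $L^1$ by the internal energy only for exponents at least $\frac{2d}{d+1}$, which is the range of the weak-strong uniqueness theorem in \cite{Al}. For one species the force is the divergence of a stress, and such restrictions can be avoided; see \cite{Ch} for repulsive Riesz forces and all $\gamma>1$. For two species only the sum of the two forces has this form.

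It is natural to ask whether the bipolar limit also holds for all $\gamma_1,\gamma_2>1$. The answer is negative, and the best common lower bound for the two exponents is
\begin{equation}\label{gstar}
\gamma_*\coloneqq\frac{d(4d-5)}{2d^2+d-4},\qquad \frac{2d}{d+2}<\gamma_*<\frac{2d}{d+1}<2-\frac1d.
\end{equation}
Theorem \ref{thm1} gives convergence for $\gamma_1,\gamma_2\ge\gamma_*$, endpoint included, and Theorem \ref{thm2} gives a counterexample for $\gamma_1,\gamma_2<\gamma_*$. For $d=3$ the four numbers in \eqref{gstar} are $\frac65,\frac{21}{17},\frac32,\frac53$. Thus the exponents $\frac75$ and $\frac43$ are now covered, while the limit fails for $\frac65$.

A heuristic count explains the value of $\gamma_*$. A lump of density $\lambda\gg1$ and diameter $\ell$ has bounded energy if $\lambda^\gamma\ell^d\lesssim1$. It disperses at the sound speed $c=\lambda^{(\gamma-1)/2}$, and forming it takes an impulse $P=\lambda\ell^dc$. Positivity of the momentum flux allows about $P^{-d/(d-1)}$ such events. During each of them, two overlapping lumps of opposite charge exchange the momentum $\lambda^2\ell^{d+2}/c$. The total exchange stays bounded exactly when $\gamma\ge\gamma_*$.

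The convergence proof applies Serre's compensated integrability \cite{Se18,Se19} to the momentum flux integrated over short time intervals, and combines it with an interpolation inequality based on the continuity equation. Compensated integrability was developed for gas dynamics in \cite{Se18,Se23} and adapted to slip boundaries in \cite{Se24}. It was used for Euler-Riesz systems in \cite{AGT}, and for the Vlasov-Poisson system, with the force kept as an integrable source, in \cite{Wa}. The counterexample is a hierarchy of concentrations, built from the diagonal tensors related to Gagliardo's inequality in \cite{Se18}. It is converted into an exact solution by the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS}, in the variable-density form of \cite{DFM,Fe}.

Section \ref{sec2} fixes the models and section \ref{sec3} states the results. Convergence is proved in section \ref{sec4}, and the counterexample occupies section \ref{sec5}.

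\section{Bipolar fluid models}\label{sec2}

The constitutive hypotheses are those of \cite{AT}. The pressures $p_i\in C^2(]0,\infty[)\cap C([0,\infty[)$ and the internal energies $h_i\in C^3(]0,\infty[)\cap C([0,\infty[)$ satisfy, for $r>0$,
\[
rh_i''=p_i'>0,\qquad rh_i'=p_i+h_i,\qquad |p_i''|\le\hat k_i\frac{p_i'}{r},\qquad \lim_{r\to\infty}\frac{h_i(r)}{r^{\gamma_i}}=\frac{k_i}{\gamma_i-1},
\]
with $k_i,\hat k_i>0$. Since $h_i$ is convex, it follows that $p_i(r)/r^{\gamma_i}\to k_i$. The model case is $p_i(r)=k_ir^{\gamma_i}$.

The potential is $\phi=N*(\rho-n)\coloneqq\int_\Omega N(\cdot,y)(\rho-n)(y)\,dy$, normalized by $\int_{\partial\Omega}\phi=0$. The Neumann function $N$ obeys \cite{Ke}
\begin{equation}\label{neumann}
|N(x,y)|+|\nabla_xN(x,y)|\le C|x-y|^{1-d},\qquad x,y\in\Omega.
\end{equation}
The potential and total energies are
\[
\mathcal E(\rho,n)=\int_\Omega h_1(\rho)+h_2(n)+\tfrac12|\nabla\phi|^2dx,\qquad
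\mathcal H=\mathcal E(\rho,n)+\frac\varepsilon2\int_\Omega\rho|u|^2+n|v|^2dx.
\]
A vector field on $\bar\Omega$ is called tangent if its normal component vanishes on $\partial\Omega$.

\section{Statement of the main results}\label{sec3}

The two classes of solutions are also taken from \cite{AT}.

\begin{definition}\label{defweak}
A dissipative weak solution of \eqref{BEP} consists of densities $\rho,n\ge0$ of equal mass $M$ and momenta $\rho u,nv$ such that:
\begin{enumerate}
\item[(i)] $\rho\in C([0,T[;L^{\gamma_1})$ and $n\in C([0,T[;L^{\gamma_2})$; the functions $\rho u$, $nv$, $\rho|u|^2$, $n|v|^2$, $|\nabla\phi|^2$ belong to $C([0,T[;L^1)$; and $\rho\nabla\phi,n\nabla\phi\in L^1(]0,T[\times\Omega)$;
\item[(ii)] the mass and momentum equations hold weakly against Lipschitz test functions on $[0,T[\times\bar\Omega$ with compact support in time, the vector-valued ones being tangent;
\item[(iii)] the function $t\mapsto\mathcal H(t)+\int_0^t\int_\Omega\rho|u|^2+n|v|^2dxds$ is non-increasing.
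\end{enumerate}
\end{definition}

A strong solution of \eqref{BDD} is a classical solution $(\bar\rho,\bar n,\bar\phi)$ whose densities lie between two positive constants, and for which $\bar\rho_t$, $\bar n_t$ and the derivatives $\nabla\partial_t$ and $\nabla^2$ of $\bar\rho,\bar n,\bar\phi$ are bounded. Its velocities $\bar u=-\nabla(h_1'(\bar\rho)+\bar\phi)$ and $\bar v=-\nabla(h_2'(\bar n)-\bar\phi)$ are Lipschitz. With $h(r|\bar r)=h(r)-h(\bar r)-h'(\bar r)(r-\bar r)$, put
\begin{align*}
e&=\tfrac\varepsilon2\rho|u-\bar u|^2+\tfrac\varepsilon2n|v-\bar v|^2+h_1(\rho|\bar\rho)+h_2(n|\bar n)+\tfrac12|\nabla(\phi-\bar\phi)|^2,\\
\mathcal D&=\rho|u-\bar u|^2+n|v-\bar v|^2.
\end{align*}
The relative energy is the continuous function $\Psi(t)=\int_\Omega e\,dx$, and the relative dissipation is $D(t)=\int_0^t\int_\Omega\mathcal D\,dxds$.

\begin{theorem}\label{thm1}
Let $\gamma_1,\gamma_2\ge\gamma_*$ and let $(\bar\rho,\bar n)$ be a strong solution of \eqref{BDD} on $[0,T[$. There is $C>0$ such that, for every $\varepsilon\in\,]0,1]$ and every dissipative weak solution of \eqref{BEP},
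\[
\Psi(t)+D(t)\le C\big(\Psi(0)+\varepsilon^2\big),\qquad t\in[0,T[.
\]
\end{theorem}

\begin{theorem}\label{thm2}
Let $\gamma_1,\gamma_2<\gamma_*$ and $p_1,p_2\in C^\infty(]0,\infty[)$. There are $T>0$, a strong solution $(\bar\rho,\bar n)$ of \eqref{BDD} and, for each $\varepsilon\in\,]0,1]$, a dissipative weak solution of \eqref{BEP}, whose relative energies satisfy
\[
\Psi_\varepsilon(0)\le C\varepsilon,\qquad\liminf_{\varepsilon\to0}\Psi_\varepsilon(t)>0\quad\text{for every }t\in\,]0,T[.
\]
These solutions have continuous positive densities and satisfy the energy balance with equality. Moreover, $(\rho_\varepsilon,n_\varepsilon)(t)\to(\bar\rho,\bar n)(0)$ in $L^{\gamma_1}\times L^{\gamma_2}$, uniformly in $t$.
\end{theorem}

The two theorems settle the case of equal exponents in every smooth bounded domain. They do not decide the case in which exactly one exponent is below $\gamma_*$. No local energy inequality is claimed in Theorem \ref{thm2}; Definition \ref{defweak} does not require one.

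\section{Convergence in the relaxation limit}\label{sec4}

In this section $\gamma=\gamma_*$ and $\kappa=\frac{d-2}{d(d-1)}$. From \eqref{gstar} and $d\ge3$ one checks that
\begin{equation}\label{exponents}
2-\gamma-\frac{\gamma+1}{2(d-1)}=\kappa\gamma,\qquad\frac{5-3\gamma}{2}<\frac{2\gamma}{d}.
\end{equation}
Functions on $\Omega$ are extended by zero. Constants do not depend on $\varepsilon$ or on the weak solution.

\subsection{Auxiliary results}

\begin{proposition}[Serre \cite{Se18,Se19}]\label{serre}
Let $A\in L^1(\R^d)$ be a compactly supported field of symmetric positive semi-definite matrices whose divergence is a finite measure. Then
\[
\int_{\R^d}(\det A)^{\frac1{d-1}}dx\le C_d\|\nabla\cdot A\|_{\mathcal M}^{\frac d{d-1}}.
\]
\end{proposition}

The following variant allows for the boundary; compare \cite{Se24}.

\begin{lemma}\label{boundary}
Let $A\in L^1(\Omega)$ be symmetric and positive semi-definite, with $|\int_\Omega A:\nabla\xi|\le K\|\xi\|_\infty$ for all tangent Lipschitz fields $\xi$. Then $\int_\Omega(\det A)^{\frac1{d-1}}\le C(K+\|A\|_1)^{\frac d{d-1}}$.
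\end{lemma}

\begin{proof}
Let $\delta=\dist(\cdot,\partial\Omega)$, and let $\nu$ be a smooth field with $|\nu|\le1$ that equals $-\nabla\delta$ near $\partial\Omega$ in $\Omega$. For $\xi\in C^1(\bar\Omega)$ the field $\xi-(1-\delta/h)_+(\xi\cdot\nu)\nu$ is tangent. Hence, as $h\to0$,
\[
\Big|\int_\Omega A:\nabla\xi-\frac1h\int_{\{\delta<h\}}(\xi\cdot\nu)\,\nu\cdot A\nu\Big|\le K\|\xi\|_\infty+o(1).
\]
The choice $\xi=\nu$ gives $\limsup h^{-1}\int_{\{\delta<h\}}\nu\cdot A\nu\le K+C\|A\|_1$. Since $\nu\cdot A\nu\ge0$, it follows that $|\int_\Omega A:\nabla\xi|\le C(K+\|A\|_1)\|\xi\|_\infty$ for every $\xi$, and Proposition \ref{serre} applies.
\end{proof}

Fix an even mollifier $\eta\ge0$ supported in the unit ball and positive on $\bar B_{1/2}$. Put $\eta_\ell=\ell^{-d}\eta(\cdot/\ell)$, $L=4\operatorname{diam}\Omega$ and $W[f]=\int_0^L\|\eta_\ell*f\|_2^2\,d\ell$. As $\eta*\eta\ge c$ on $B_{1/2}$, every $f\ge0$ supported in $\Omega$ satisfies
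\begin{equation}\label{Wlower}
\iint\frac{f(x)f(y)}{|x-y|^{d-1}}\,dxdy\le CW[f].
\end{equation}
The exponent $\gamma_*$ enters through the next lemma. There $\mathcal M$ is the uncentered maximal operator in $x$.

\begin{lemma}\label{interp}
Let $I=[\tau_0,\tau_1]$, and let $\rho\ge0$ and $m$ belong to $C(I;L^1(\R^d))$ and solve $\rho_\tau+\nabla\cdot m=0$. Put $k=|m|^2/\rho$ and $b=\rho\one_{\{\rho>R\}}$, with $R\ge1$. Assume that for some function $e\ge0$,
\[
b^\gamma\le C_0e,\qquad k\le C_0(1+e),\qquad\int e(\tau)\,dx\le E\le1\quad\text{for all }\tau\in I.
\]
Set $\mathcal O=\{\mathcal Mb>1\}$, $P=\int_I\rho^\gamma\one_{\mathcal O}\,d\tau$ and $K=\int_Ik\,d\tau$. Then, with $C=C(d,L,R,C_0)$,
\[
\int_IW[b]\,d\tau\le C\int_I\int e\,dxd\tau+CE^\kappa\Big(E+\int P(P+K)^{\frac1{d-1}}dx\Big).
\]
\end{lemma}

\begin{proof}
Let $\beta=\frac43$ if $d=3$ and $\beta=2$ if $d\ge4$. Then
\[
\gamma<\beta,\qquad\alpha\coloneqq\frac12-\frac1{2\beta(d-1)}<\frac{d-2}{d}.
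\]
Let $\lambda$ run over $\lambda_0,2\lambda_0,4\lambda_0,\dots$, with $\lambda_0\ge4R$ a large constant. Put
\[
\Theta(s)=\min\{s,s^\beta\},\qquad P_\lambda=\int_I\lambda^\gamma\Theta(\rho/\lambda)\one_{\mathcal O}\,d\tau.
\]
Since $1<\gamma<\beta$, one has $P_\lambda\le P$ and $\sum_\lambda P_\lambda\le CP$.

Write $r=\eta_\ell*\rho$, which is $C^1$ in $\tau$. Then $(\eta_\ell*b)^2\le\lambda_0\,\eta_\ell*b+4\sum_\lambda\lambda^2\one_{\{r>\lambda\}}$, and the first term contributes at most $C\int_I\int e$. Call $(x,\ell,\lambda)$ active if $r(\tau,x)>\lambda$ for some $\tau$, and set $S=\{\tau\in I:r(\tau,x)>\lambda/2\}$. It remains to bound
\begin{equation}\label{sum}
\sum_\lambda\int_0^L\int\ell\lambda^2|S|\,\one_{\rm active}\,dx\,\frac{d\ell}{\ell}.
\end{equation}

Fix an active triple, and let $\langle\cdot\rangle$ denote the average over $B_\ell(x)$. For $\tau\in S$ one has $\eta_\ell*b\ge\lambda/4$ at $x$, so $\langle b\rangle\ge c\lambda$. Therefore $S\times B_\ell(x)\subset\mathcal O$ if $\lambda_0$ is large, and Jensen's inequality gives
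\[
\zeta\coloneqq E\lambda^{-\gamma}\ell^{-d}\ge c.
\]
On $B_\ell(x)$ define
\[
f=\frac1{|S|}\int_S\Theta(\rho/\lambda)\,d\tau,\qquad g=\frac1{\lambda^\gamma|S|}\int_Sk\,d\tau,\qquad Z=\big\langle f(f+g)^{\frac1{d-1}}\big\rangle.
\]
The inequality $\Theta(s)\ge a^{\beta-1}(s-a)$, used with a small constant $a$, gives $\langle f\rangle\ge c$. Thus
\begin{equation}\label{Z}
Z\ge c,\qquad\langle g\rangle\le C\zeta,\qquad(\lambda^\gamma|S|)^{\frac d{d-1}}Z\le\big\langle P_\lambda(P+K)^{\frac1{d-1}}\big\rangle.
\end{equation}
Let $\Lambda=\ell\lambda^{(1-\gamma)/2}/|S|$, the ratio of the acoustic time to the lifetime $|S|$.

\medskip\noindent
\textit{Case $\Lambda\le1$ or $r(\tau_0,x)\le\lambda/2$.} The claim is that
\begin{equation}\label{Lambda}
\Lambda\le CZ^{1/2}\zeta^\alpha.
\end{equation}
This is clear if $\Lambda\le1$. Otherwise $r(\cdot,x)$ crosses the interval $[\lambda/2,\lambda]$. From $s\le\Theta(s)+\Theta(s)^{1/\beta}$ and Jensen's inequality, $\int_S\rho\,d\tau\le\lambda|S|(f+f^{1/\beta})$. The continuity equation and the Cauchy-Schwarz inequality then yield
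\[
\frac\lambda2\le\int_S|r_\tau|\,d\tau\le\frac C\ell\Big\langle\int_S|m|\,d\tau\Big\rangle\le\frac{C\lambda}{\Lambda}\big\langle(f^{\frac12}+f^{\frac1{2\beta}})g^{\frac12}\big\rangle.
\]
For $0<a\le\frac12$, H\"older's inequality gives $\langle f^ag^{1/2}\rangle\le Z^a\langle g\rangle^{\frac12-\frac a{d-1}}$. As $Z,\zeta\ge c$, this proves \eqref{Lambda}.

The identity in \eqref{exponents} can be restated as
\[
\ell\lambda^2|S|=(\ell^d\lambda^\gamma)^\kappa\,\Lambda^{\frac1{d-1}}\,(\lambda^\gamma|S|)^{\frac d{d-1}}.
\]
Inserting \eqref{Lambda} and \eqref{Z}, one obtains
\[
\ell\lambda^2|S|\le CE^\kappa\zeta^{-\kappa'}\big\langle P_\lambda(P+K)^{\frac1{d-1}}\big\rangle,\qquad\kappa'=\kappa-\frac\alpha{d-1}>0.
\]
Integration in $x$ removes the average, and $\int_{\{\zeta\ge c\}}\zeta^{-\kappa'}d\ell/\ell\le C$. After summing over $\lambda$, these triples contribute at most $CE^\kappa\int P(P+K)^{\frac1{d-1}}$ to \eqref{sum}.

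\medskip\noindent
\textit{Case $\Lambda>1$ and $r(\tau_0,x)>\lambda/2$.} Here $\ell\lambda^2|S|\le\ell^2\lambda^{(5-\gamma)/2}$ and $\ell^d\le CE\lambda^{-\gamma}$. By Chebyshev's inequality for $\eta_\ell*b(\tau_0)$, the points $x$ concerned have measure at most $CE\lambda^{-\gamma}$. The contribution to \eqref{sum} is therefore at most
\[
CE^{1+\frac2d}\sum_\lambda\lambda^{\frac{5-3\gamma}2-\frac{2\gamma}d}\le CE^{1+\kappa},
\]
by the inequality in \eqref{exponents}.
\end{proof}

\subsection{The relative energy inequality}

The following statement is \cite[Proposition 4.4]{AT} combined with \cite[Lemmas 4.5, 4.6 and 4.8]{AT}. By \eqref{gstar}, it applies in the range of Theorem \ref{thm1}.

\begin{proposition}\label{relen}
If $\gamma_1,\gamma_2\ge\frac{2d}{d+2}$, then for $t\in[0,T[$,
\[
\Psi(t)+\tfrac12D(t)\le\Psi(0)+C\int_0^t\Psi\,ds+CM\varepsilon^2+\int_0^t\int_\Omega\big((\rho-\bar\rho)\bar u-(n-\bar n)\bar v\big)\cdot\nabla(\phi-\bar\phi)\,dxds.
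\]
\end{proposition}

Fix a large $R\ge1$, exceeding $\bar\rho$ and $\bar n$, and put
\[
a=|\rho-\bar\rho|\one_{\{\rho\le R\}}+|n-\bar n|\one_{\{n\le R\}},\qquad b_1=\rho\one_{\{\rho>R\}},\qquad b_2=n\one_{\{n>R\}},\qquad b=b_1+b_2.
\]
The convexity and growth of $h_i$ give (see \cite[Lemma 2.4]{LT13})
\begin{equation}\label{coercive}
a^2+b_1^{\gamma_1}+b_2^{\gamma_2}\le Ce.
\end{equation}
The last term in Proposition \ref{relen} is at most $CX(t)$, where
\[
X(t)=\int_0^t\int_\Omega(a+b)|\nabla(\phi-\bar\phi)|\,dxds.
\]
This quantity is finite by Definition \ref{defweak}(i).

\subsection{Bounds in terms of the relative energy}

\begin{lemma}\label{Xbound}
Let $\gamma_1,\gamma_2\ge\gamma_*$ and $\varepsilon\le1$. If $E=\sup_{[0,t]}\Psi\le1$, then
\[
X(t)\le C\int_0^t\Psi\,ds+CE^\kappa\big(E+X(t)+D(t)\big).
\]
\end{lemma}

\begin{proof}
By \eqref{neumann}, \eqref{Wlower} and \eqref{coercive},
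\[
X(t)\le C\int_0^tW[a+b]\,ds\le C\int_0^t\Psi+W[b_1]+W[b_2]\,ds.
\]
The two species are treated alike, so consider $b_1$. Split $[0,t]$ into at most $1+\varepsilon^{-1/2}(T+X(t)+D(t))$ intervals, on each of which $s+X(s)+D(s)$ increases by at most $\sqrt\varepsilon$. It suffices to prove, for each such interval $[t_0,t_1]$, that
\begin{equation}\label{window}
\int_{t_0}^{t_1}W[b_1]\,ds\le C\int_{t_0}^{t_1}\Psi\,ds+C\sqrt\varepsilon\,E^\kappa(E+Y),\qquad Y\coloneqq\varepsilon^{-1/2}\big[X+D\big]_{t_0}^{t_1}\le1.
\end{equation}
Indeed, adding these bounds and using $E\le1$ gives the lemma.

Pass to the time $\tau=s/\sqrt\varepsilon$. The interval becomes $I=[\tau_0,\tau_1]$, with $|I|\le1$. Put $m=\sqrt\varepsilon\rho u$ and $\pi=p_1(\rho)-p_1(0)+1$, so that $c\rho^\gamma\le\pi\le C(1+e)$. The equations read
\[
\rho_\tau+\nabla\cdot m=0,\qquad m_\tau+\nabla\cdot\Big(\frac{m\otimes m}\rho+\pi\,\mathrm{Id}\Big)=-\rho\nabla\phi-\rho u.
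\]
The first holds on all of $\R^d$, because scalar test functions need not vanish on $\partial\Omega$. Thus Lemma \ref{interp} applies, and \eqref{window} follows once it is shown that
\begin{equation}\label{CIrel}
\int P(P+K)^{\frac1{d-1}}dx\le C(E+Y).
\end{equation}

Define
\[
\Sigma=\int_I\Big(\frac{m\otimes m}\rho+\pi\,\mathrm{Id}\Big)d\tau,\qquad
G=e(\tau_0)+e(\tau_1)+\int_Ie+\mathcal D+b|\nabla(\phi-\bar\phi)|\,d\tau,
\]
and note that $\int G\le3E+Y\le4$. For tangent Lipschitz fields $\xi$ the momentum equation gives
\[
\int_\Omega\Sigma:\nabla\xi=\int_\Omega\Phi\cdot\xi,\qquad\Phi=m(\tau_1)-m(\tau_0)+\int_I\rho\nabla\phi+\rho u\,d\tau.
\]
One has $|m|+|m|^2/\rho\le C(1+e)$, $\rho|u|\le C(1+e)+\mathcal D$ and $\rho|\nabla\phi|\le C(1+e)+b|\nabla(\phi-\bar\phi)|$. Hence
\[
|\Sigma|+|\Phi|\le C(1+G).
\]
With $\Pi=\int_I\pi\,d\tau\ge cP$, one also has $\det\Sigma\ge\Pi^{d-1}(\Pi+K)$. So the integrand in \eqref{CIrel} is at most $C(\det\Sigma)^{\frac1{d-1}}$.

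For almost every $x$ with $G(x)>1$ there is a largest ball centered at $x$ on which $G$ has average $1$. Its radius is bounded, and $G$ has average less than $1$ on larger concentric balls. Vitali's lemma selects disjoint balls $B_i$ of this kind, of radii $s_i$, such that the $5B_i$ cover $\{G>1\}$ up to a null set. Let $0\le\chi_i\le1$ be supported in $10B_i$ and equal to $1$ on $5B_i$, with $|\nabla\chi_i|\le C/s_i$. Then $\|\chi_i\Sigma\|_1\le Cs_i^d$ and, for tangent $\xi$,
\[
\Big|\int_\Omega\chi_i\Sigma:\nabla\xi\Big|\le\|\xi\|_\infty\int_{10B_i}|\Phi|+\frac C{s_i}|\Sigma|\,dx\le Cs_i^{d-1}\|\xi\|_\infty.
\]
Lemma \ref{boundary} gives $\int_{5B_i}(\det\Sigma)^{\frac1{d-1}}\le Cs_i^d\le C\int_{B_i}G$. Consequently the set $\{G>1\}$ contributes at most $C(E+Y)$ to \eqref{CIrel}.

On $\{G\le1\}$ one has $P+K\le C$. The weak $(1,1)$ inequality bounds each time slice of $\mathcal O$ by $C\|b_1\|_1\le CE$ in measure. Since $\rho^\gamma\le R^\gamma+Ce$, it follows that $\int P\le CE$. This proves \eqref{CIrel}.
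\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Write $E(t)=\sup_{[0,t]}\Psi$ and note that $M\le C(1+\Psi(0))$. Let $\delta_0$ be a small constant. While $E(t)\le\delta_0$, the term $X(t)$ on the right of Lemma \ref{Xbound} can be absorbed, and Proposition \ref{relen} yields
\[
\Psi(t)+\tfrac14D(t)\le C\big(\Psi(0)+\varepsilon^2\big)+C\int_0^tE\,ds+\tfrac14E(t).
\]
Taking suprema and applying Gronwall's inequality, one finds $E(t)+D(t)\le C_1(\Psi(0)+\varepsilon^2)$, with $C_1\ge1$. If $\Psi(0)+\varepsilon^2\le\delta_0/(2C_1)$, the continuity of $\Psi$ extends this bound to all of $[0,T[$.

In the remaining case, use $\Psi\le C(\mathcal H+C)$ and $\mathcal H\le C(\Psi+1)$. The energy inequality gives $\Psi(t)+D(t)\le C(\Psi(0)+1)$, which is now at most $C(\Psi(0)+\varepsilon^2)$.
\end{proof}

\section{Failure of the relaxation limit}\label{sec5}

The notation of section \ref{sec4} is dropped. Now $\gamma=\max\{\gamma_1,\gamma_2\}<\gamma_*$, $(\rho_+,\rho_-)=(\rho,n)$ and $(p_+,p_-)=(p_1,p_2)$. Points of $\R^{1+d}$ are written $z=(\tau,x)=(z_0,\dots,z_d)$, and $\Div$ is the row-wise space-time divergence. For symmetric matrices, $|A|\le D$ means $-D\le A\le D$. A function is called \emph{balanced} if its moments of order $0$ and $1$ vanish.

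\subsection{Auxiliary results}

\begin{lemma}\label{antidiv}
Let $Q\subset\R^{1+d}$ be a cube. There is a bounded linear operator $\mathcal B$, from balanced fields in $L^\infty(Q;\R^{1+d})$ to continuous symmetric matrix fields vanishing outside $Q$, such that $\Div\mathcal Bf=f$ in $\R^{1+d}$.
\end{lemma}

\begin{proof}
Fix $p>1+d$. For $s=0,1$, Bogovskii's operator is a bounded right inverse of the divergence, from the mean-zero functions in $W^{s,p}_0(Q)$ to $W_0^{s+1,p}(Q)$; see \cite[Section III.3]{Ga}. Since $f$ is balanced, it can be applied twice. This gives $f_i=\partial_j\partial_lH_{ijl}$, with $H\in W^{2,p}_0(Q)$ symmetric in $j,l$. Take $(\mathcal Bf)_{ij}=\partial_l(H_{ijl}+H_{jil}-H_{lij})\in W_0^{1,p}(Q)$.
\end{proof}

The next lemma is a version of the constructions in \cite{DS,DFM,Fe}. A proof is included because Definition \ref{defweak} requires strong continuity in time.

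\begin{lemma}\label{convex}
Let $\rho>0$, $m$ and a symmetric field $S$ be continuous on $[0,T']\times\bar\Omega$, with $\mathcal R=S-m\otimes m/\rho>0$. There is $\tilde m\in C([0,T'];L^2(\Omega))$ such that $w=\tilde m-m$ and $V=\tilde m\otimes\tilde m/\rho-S$, extended by zero to $x\in\R^d$, satisfy
\begin{equation}\label{linear}
\nabla\cdot w=0,\qquad w_\tau+\nabla\cdot V=0,\qquad\int V(\tau)\,dx=0\quad\text{for all }\tau.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathfrak r(\tau)=\int_\Omega\tr\mathcal R\,dx$. It suffices to find smooth solutions $(w,V)$ of \eqref{linear}, compactly supported in $\Omega$, such that the stress $\mathcal R'$ of $(m+w,S+V)$ satisfies
\begin{equation}\label{step}
\mathcal R'>0,\qquad\mathfrak r'\le(1-c_d)\mathfrak r,\qquad\int_\Omega\frac{|w|^2}\rho\,dx\le\mathfrak r\qquad\text{for all }\tau.
\end{equation}
Upon iteration, the momenta converge in $C([0,T'];L^2)$ and the stresses $\mathcal R$ tend to zero in $C([0,T'];L^1)$.

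Choose $\Omega'\Subset\Omega$ carrying at least half of $\mathfrak r(\tau)$ for every $\tau$. Choose finitely many smooth functions $\chi_\alpha$, $\alpha=1,2,\dots$, with small supports whose spatial projections lie in $\Omega$, so that $\sum\chi_\alpha^2\le1$, with equality on $[0,T']\times\Omega'$. At most $N_0=2^{d+1}$ of the supports are allowed to overlap. Let $\rho_\alpha,U_\alpha,\mathcal R_\alpha$ be the values of $\rho$, $U=m/\rho$, $\mathcal R$ at a point of the support of $\chi_\alpha$. Let $\bar w_\alpha$ be an eigenvector for the largest eigenvalue $\mu_\alpha$ of $\mathcal R_\alpha$, with $|\bar w_\alpha|^2=\rho_\alpha\mu_\alpha/(2N_0)$, and let $\xi_\alpha\perp\bar w_\alpha$ be a unit vector. For large $l$ put $\vartheta_\alpha=\alpha l\,\xi_\alpha\cdot(x-U_\alpha\tau)$ and
\begin{gather*}
y_\alpha=(\alpha l)^{-3}(\bar w_\alpha\otimes\xi_\alpha-\xi_\alpha\otimes\bar w_\alpha)\nabla(\chi_\alpha\cos\vartheta_\alpha),\qquad w_\alpha=\Delta y_\alpha,\\
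V_\alpha=U_\alpha\otimes w_\alpha+w_\alpha\otimes U_\alpha-(\partial_\tau+U_\alpha\cdot\nabla)\big(\nabla y_\alpha+\nabla y_\alpha^T\big).
\end{gather*}
As $\nabla\cdot y_\alpha=0$, the pair $(w,V)=\sum_\alpha(w_\alpha,V_\alpha)$ solves \eqref{linear}. Moreover $w_\alpha=\chi_\alpha\bar w_\alpha\sin\vartheta_\alpha+O(1/l)$, and the last term of $V_\alpha$ is $O(1/l)$.

Below, $o(1)$ is a quantity that becomes uniformly small when first the supports are taken small and then $l$ is taken large. One has
\[
\mathcal R'=\mathcal R-\frac{w\otimes w}\rho+o(1),\qquad\frac{w\otimes w}\rho\le\frac{\mathcal R}2+o(1).
\]
The spatial frequencies have distinct lengths, so the Riemann-Lebesgue lemma gives
\[
\int_\Omega\frac{|w|^2}\rho=\frac12\sum_\alpha\int_\Omega\frac{\chi_\alpha^2|\bar w_\alpha|^2}\rho+o(1)\ge\frac{\mathfrak r}{8dN_0}-o(1).
\]
Since $\mathcal R$ is uniformly positive definite, \eqref{step} follows.
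\end{proof}

\subsection{A frozen state and its subsolutions}

Fix a cube $K\Subset\Omega$ and a small nonzero function $\phi^*\in C_c^\infty(\operatorname{int}K)$, radial about the center of $K$. Then $-\Delta\phi^*\nabla\phi^*=\nabla\Pi$ for a radial $\Pi\in C_c^\infty(\operatorname{int}K)$. The implicit function theorem gives smooth $\rho^*_\pm\in[\frac12,2]$, equal to $1$ outside $K$, with
\[
\rho_+^*-\rho_-^*=-\Delta\phi^*,\qquad p_+(\rho_+^*)+p_-(\rho_-^*)=p_+(1)+p_-(1)-\Pi.
\]
The forces on the two species are therefore opposite:
\begin{equation}\label{frozen}
\nabla p_\pm(\rho^*_\pm)\pm\rho^*_\pm\nabla\phi^*=\pm F,\qquad F\in C_c^\infty(\operatorname{int}K).
\end{equation}
Moreover $F\not\equiv0$. Otherwise $\phi^*=h_1'(1)-h_1'(\rho_+^*)=h_2'(\rho_-^*)-h_2'(1)$, and monotonicity would give $\int|\nabla\phi^*|^2=\int\phi^*(\rho_+^*-\rho_-^*)\le0$.

System \eqref{BDD} consists of two quasilinear parabolic equations with homogeneous Neumann conditions and a nonlocal coupling of lower order. The data $\rho^*_\pm$ satisfy the compatibility conditions, since they are constant and $\phi^*=0$ near $\partial\Omega$. Standard parabolic Schauder theory \cite{LSU} provides a strong solution $(\bar\rho,\bar n)$ with these data on some interval $[0,T]$. Its energy $\mathcal E$ is non-increasing, with initial derivative $-\int|F|^2(1/\rho_+^*+1/\rho_-^*)<0$. Hence
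\begin{equation}\label{moves}
(\bar\rho,\bar n)(t)\ne(\rho_+^*,\rho_-^*)\qquad\text{for }0<t\le T.
\end{equation}

Fix $\varepsilon\in\,]0,1]$. The friction is removed by the substitution
\[
\tau=\sqrt\varepsilon\,(1-e^{-t/\varepsilon})\in[0,T'],\qquad g=e^{2t/\varepsilon},\qquad m_+=\sqrt{\varepsilon g}\,\rho u,\qquad m_-=\sqrt{\varepsilon g}\,nv.
\]
It turns \eqref{BEP} into
\begin{equation}\label{sub}
\Div\mathbf A_\pm=\Big(0,\,-g\big(\nabla p_\pm(\rho_\pm)\pm\rho_\pm\nabla\phi\big)\Big),\qquad\mathbf A_\pm=\begin{pmatrix}\rho_\pm&m_\pm^T\\ m_\pm&S_\pm\end{pmatrix},
\end{equation}
with $\phi=N*(\rho_+-\rho_-)$ and the constraint $S_\pm=m_\pm\otimes m_\pm/\rho_\pm$. The main step is to solve \eqref{sub} with the constraint relaxed to an inequality.

\begin{proposition}\label{subsol}
For every $\eta>0$ there are continuous positive definite fields $\mathbf A_\pm$ on $[0,T']\times\bar\Omega$, with $\int\rho_+=\int\rho_-$, that solve \eqref{sub} in the sense of Definition \ref{defweak}(ii) and satisfy
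\[
\sup_\tau\int_\Omega|\nabla(\phi-\phi^*)|^2+\sum_\pm\big(\tr S_\pm+|\rho_\pm-\rho_\pm^*|^\gamma\big)\,dx\le\eta.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm2}, given Proposition \ref{subsol}]
The continuous function $\omega(t)=\mathcal E(\rho_+,\rho_-)-\mathcal E(\rho^*_+,\rho^*_-)$ tends to zero uniformly as $\eta\to0$. Put
\[
\mathcal K(t)=\varepsilon e^{-2t/\varepsilon}-\omega(t)+\frac2\varepsilon\int_0^te^{-2(t-s)/\varepsilon}\omega(s)\,ds,\qquad\text{so that}\qquad(\mathcal K+\omega)'+\frac2\varepsilon\mathcal K=0.
\]
If $\eta$ is small in terms of $\varepsilon$, then $\frac1{2g}\int\tr(S_++S_-)\le\mathcal K\le2\varepsilon$ on $[0,T]$. Add to $S_+$ a non-negative multiple of the identity, depending continuously on time only, to make the first inequality an equality. This preserves \eqref{sub} and positivity.

Now apply Lemma \ref{convex} to each species. The result is a weak solution of \eqref{BEP} with the same densities, with $u,v\in C([0,T];L^2)$, and with kinetic energy $\mathcal K(t)$ at every time. The equation for $\mathcal K$ is the energy balance, so Definition \ref{defweak} is satisfied.

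For $\eta=\eta(\varepsilon)$ small enough, $\Psi_\varepsilon(0)\le2\mathcal K(0)+C\varepsilon\le C\varepsilon$ and $\rho_\pm\to\rho_\pm^*$ in $C([0,T];L^\gamma)$ as $\varepsilon\to0$. By \eqref{moves}, $\liminf\Psi_\varepsilon(t)>0$ for $t>0$.
\end{proof}

The rest of the section proves Proposition \ref{subsol}. A tensor $A^c$ common to both species concentrates them on a small set. A tensor $A^d$, added to one species and subtracted from the other, separates the charges there. The resulting electric force cancels $F$.

\subsection{Concentration of the densities}

For a small $\delta>0$ and a large integer $k$, define $\mu,\lambda,\sigma$ by
\begin{equation}\label{param}
\mu=k^{d-1},\qquad\lambda\mu^2\sigma^d=k^{-\delta},\qquad\lambda\sigma^2\mu^{-2}=k^{-1+2\delta}.
\end{equation}
Explicitly,
\[
\sigma=k^{-\frac{4d-5+3\delta}{d-2}}\le k^{-4},\qquad\lambda=k^{\frac{2d^2+d-4+(2d+2)\delta}{d-2}}.
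\]
Since $\gamma-1<\gamma_*-1=\frac{2(d-1)(d-2)}{2d^2+d-4}$, one can fix $\delta<\frac14$ so that
\begin{equation}\label{subcrit}
\lambda^{\gamma-1}\le\mu^2.
\end{equation}
This is the only use of the hypothesis $\gamma<\gamma_*$. For $0\le j\le J$ set
\begin{gather*}
r_j=r_0\lambda^j,\qquad c_j=c_0\mu^j,\qquad\ell_j=\ell_0\sigma^j,\qquad\tau_j=\ell_j/c_j,\\
D_j=\diag(r_j,r_jc_j^2\,\mathrm{Id}),\qquad\mathsf f_j=r_jc_j^2/\ell_j,\qquad\theta_j=\ell_0^{1/2}k^{(-1+3\delta/2)j}.
\end{gather*}
The parameters are chosen in this order: $k$ large, $c_0\ge1$ large, $r_0\le\frac14$ small, $\ell_0\le1$ small, $J$ large. Constants $C$ may depend on $k$, $\varepsilon$ and the data, but not on $c_0,r_0,\ell_0,J$. Constants $C_d$ depend only on $d$.

A box of level $j$ is a translate of $]-\tau_j,\tau_j[\times]-\ell_j,\ell_j[^d$. It is identified with $Q=\,]-1,1[^{1+d}$ by translation and scaling of the variables. A tensor $\hat A$ on $Q$ is transplanted to the box as $r_jL_j\hat AL_j$, where $L_j=\diag(1,c_j\mathrm{Id})$. Under this map the identity matrix becomes $D_j$, and $\Div\hat A=(0,\hat f)$ becomes $\Div A=(0,\mathsf f_j\hat f)$.

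Take $c_0$ and $\ell_0$ so that the boxes of level $0$ tile $[0,T']\times K$. Every box has a type $i\in\{1,\dots,k^d\}$, equal to $1$ at level $0$. A box of level $j<J$ and type $i$ has $2k^d$ children of level $j+1$. In the coordinates of $Q$, their centers are
\[
\Big(\pm\frac{1+ik^{-d}}{40},\,y\Big),\qquad y\in Y=\Big\{\frac{2l-k-1}{20k}:l=1,\dots,k\Big\}^d,
\]
and their half-sides are $\sigma/\mu$ in time and $\sigma$ in space. The type of a child is the index of $y$ in a fixed enumeration of $Y$.

For large $k$ the children are disjoint and lie in $]-\frac1{10},\frac1{10}[^{1+d}$. Also, simultaneous siblings have different types, so their own children occupy disjoint time intervals. By induction:
\begin{equation}\label{stagger}
\text{at any time, each spatial cube of level $0$ meets at most $k^d$ boxes of level $j$.}
\end{equation}
Let $U_j$ be the union of the boxes of level $j$, with $U_{J+1}=\emptyset$. The \emph{depth} of a point is the largest $j$ such that it lies in $U_j$, and is $0$ outside $U_0$.

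\begin{lemma}\label{tubes}
If $k$ is large, then for each type there is a symmetric $\hat A\in C_c^\infty(Q)$ with $\Div\hat A=0$ and
\[
\hat A\ge-\tfrac12\mathrm{Id}+\diag(\lambda,\lambda\mu^2\mathrm{Id})\,\one_{\rm children}.
\]
\end{lemma}

\begin{proof}
The positive semi-definite measure $T[y,z]=(z-y)\otimes(z-y)\int_0^1\delta_{y+s(z-y)}ds$ has divergence $(z-y)(\delta_y-\delta_z)$. Fix an even smooth probability density $\chi$ supported in the ball $B_{1/10}\subset\R^{1+d}$. For $i=0,\dots,d$ let $q=e_i/5$ and
\[
K_i=T[-q,q]+\int\big(T[q,3q+z]+T[-q,-3q+z]\big)\chi(z)\,dz.
\]
The point masses at $\pm q$ cancel, so $\Div K_i$ is smooth. With $M_i=\int K_i$, the field $\Div(K_i-\chi M_i)$ is balanced. Lemma \ref{antidiv} thus gives a symmetric $G_i$, supported in $[-\frac45,\frac45]^{1+d}$ and bounded by $C_d$, with $\Div G_i=\Div K_i$.

Let $\omega_i\ge0$ be a smooth function of the variables other than $z_i$, supported in $]-\frac1{10},\frac1{10}[^d$. On the projection of the children, require $\omega_0\ge\lambda$, and $\omega_i\ge\lambda\mu^2$ for $i\ge1$. The projection consists of $k^d$ cubes if $i=0$ and of $2k^{d-1}$ boxes if $i\ge1$. So one can arrange
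\[
\int\omega_0\le C_dk^d\sigma^d\lambda,\qquad\int\omega_i\le C_dk^{d-1}\sigma^{d-1}\frac\sigma\mu\,\lambda\mu^2\quad(i\ge1).
\]
By \eqref{param}, both bounds are at most $C_dk^{-\delta}$.

Let $\tilde\omega_i=\omega_i\,\beta(z_i)$, with $\beta$ a smooth probability density supported in $]-\frac1{10},\frac1{10}[$, and put
\[
\hat A=\frac52\sum_{i=0}^d\tilde\omega_i*(K_i-G_i).
\]
On the children, $\tilde\omega_i*K_i\ge\tilde\omega_i*T[-q,q]=\frac25\omega_i\,e_i\otimes e_i$. Everywhere, $\tilde\omega_i*K_i\ge0$ and $|\tilde\omega_i*G_i|\le C_dk^{-\delta}\mathrm{Id}$.
\end{proof}

For any scalar function $a$, the tensor
\[
H[a]=\begin{pmatrix}\Delta a&-\nabla a_\tau^T\\-\nabla a_\tau&a_{\tau\tau}\mathrm{Id}\end{pmatrix}
\]
is divergence-free. To the boxes of level $J$ assign the ripple
\[
\hat A=H\Big[-\epsilon_0l^{-2}\chi\sum_{i=1}^d\sin(lx_i)\Big].
\]
Here $\epsilon_0=\epsilon_0(d)>0$ is so small that $|\hat A|\le\frac12\mathrm{Id}$ for all $l\ge1$. The frequency $l$ will be fixed below, independently of $c_0,r_0,\ell_0,J$. To the other boxes assign the tensors of Lemma \ref{tubes}.

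Let $A^c$ be the sum of all the transplanted tensors. It is smooth and divergence-free. The lower bounds telescope, so that
\begin{equation}\label{Ac}
D_0+A^c\ge\tfrac12D_j,\qquad|A^c|\le CD_j\qquad\text{at depth }j.
\end{equation}
Put $\varrho=\frac12(\rho_+^*+\rho_-^*)+A^c_{00}$. Then $\varrho=1$ outside $K$, and $|\varrho-1|\le C\lambda^j$ at depth $j$.

\subsection{Exchange of momentum}

For $f\in L^\infty([0,T']\times K;\R^d)$, let $\|f\|$ be the essential supremum of $|f|/(\theta_j\mathsf f_j)$, where $j$ is the depth. Take $J$ so large that
\begin{equation}\label{Jlarge}
r_J\ge1,\qquad\theta_J\le\theta_0\,r_J\tau_J^2.
\end{equation}
This is possible because, by \eqref{param}, $\theta_j/(r_j\tau_j^2)$ is geometric with ratio $k^{-\delta/2}$.

\begin{lemma}\label{solver}
There is a linear map $f\mapsto(A,\psi)$, with $A$ continuous, symmetric and zero outside $U_0$, and $\psi\in C_c^\infty(U_J)$, such that
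\[
\Div A=\big(0,\,f-g(\varrho-1)\nabla\psi\big).
\]
If $\|f\|\le1$, then $|A|\le C\theta_jD_j$ at depth $j$, $|H[\psi]|\le C\theta_0D_J$ and $|\psi|+|\nabla\psi|\le C\theta_0r_J\ell_J$.
\end{lemma}

\begin{proof}
Let $\|f\|\le1$. The force is passed from each box to its children. A box $B$ of level $j$ carries $f\one_{B\setminus U_{j+1}}$ together with a force inherited from its parent (none if $j=0$). Let $\hat f_B$ be their sum, divided by $\mathsf f_j$ and written in the coordinates of $B$. It is shown inductively that $|\hat f_B|\le2\theta_j$.

\medskip\noindent
\textit{Case $j<J$.} The centers $z_b$ of the children $b$ have mean zero and a diagonal covariance matrix, with entries $v_i\ge1/C_d$. Put
\[
F_b=\frac1{2k^d}\int_Q\Big(1+\sum_{i=0}^d\frac{z_{b,i}\,z_i}{v_i}\Big)\hat f_B(z)\,dz,\qquad|F_b|\le C_dk^{-d}\theta_j.
\]
Let $b$ inherit the force given by $F_b\one_b/|b|$ in the units of $B$. In the units of $b$, its size is
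\[
\frac{|F_b|}{2^{d+1}\lambda\mu\sigma^d}\le C_dk^{-1+\delta}\theta_j\le\theta_{j+1}
\]
for large $k$. This closes the induction. The remainder $\hat f_B-\sum_bF_b\one_b/|b|$ is balanced and bounded by $C\theta_j$.

\medskip\noindent
\textit{Case $j=J$.} In the coordinates of $B$, the function $\hat\varrho=(\varrho-1)/r_J$ has the form
\[
\hat\varrho=\epsilon_0\chi\sum_i\sin(lx_i)+O(1/l)+\hat\varrho_1.
\]
The term $\hat\varrho_1$ comes from $\rho_\pm^*$ and from the ancestors of $B$. Since $r_J\ge1$ and $\sum_{i<J}r_i\le Cr_J$, it satisfies $|\hat\varrho_1|+|\nabla\hat\varrho_1|\le C$, independently of $l$.

For an affine map $\xi:\R^{1+d}\to\R^d$, let $\hat\psi_\xi=-l^{-1}\chi\sum_i\xi_i\cos(lx_i)$. Then $\nabla\hat\psi_\xi=\chi\sum_i\xi_i\sin(lx_i)e_i+O(|\xi|/l)$. Integrating the oscillatory terms by parts in $x$, one obtains for affine $\xi,\xi'$
\[
\Big|\int_Qg\hat\varrho\,\nabla\hat\psi_\xi\cdot\xi'-\frac{\epsilon_0}2\int_Qg\chi^2\,\xi\cdot\xi'\Big|\le\frac Cl\,|\xi||\xi'|.
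\]
As $g\ge1$, one can fix $l$ so that the first bilinear form is coercive, uniformly in $B$. Hence there is a unique $\xi$ for which the remainder
\[
\hat f_B-r_J\tau_J^2\,g\hat\varrho\,\nabla\hat\psi_\xi
\]
is balanced. It satisfies $|\xi|\le C\theta_J/(r_J\tau_J^2)\le C\theta_0$, by \eqref{Jlarge}, and the remainder is bounded by $C\theta_J$. Put $\psi=r_J\ell_J^2\hat\psi_\xi$ on $B$. Then the term subtracted from $\hat f_B$ is $g(\varrho-1)\nabla\psi/\mathsf f_J$, and $H[\psi]$ is the transplant of $H[\hat\psi_\xi]$. The bounds on $\psi$ follow.

\medskip
Finally, apply $\mathcal B$ to $(0,\text{remainder})$ in every box, and let $A$ be the sum of the transplanted tensors. The inherited forces cancel in $\Div A$. At depth $j$ one has $|A|\le C\sum_{i\le j}\theta_iD_i\le C\theta_jD_j$.
\end{proof}

The tensor $A$ carries a charge of its own. Its first row is divergence-free and $A=0$ at $\tau=0$, so $\int A_{00}\,dx=0$ at all times. Let $\varphi_f=2N*A_{00}$.

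\begin{lemma}\label{field}
At depth $j$, $|\varphi_f|+|\nabla\varphi_f|\le C\|f\|\,\theta_jr_j\sigma^j$.
\end{lemma}

\begin{proof}
Let $\|f\|=1$ and $w_i=\theta_ir_i$, so that $|A_{00}|\le C\sum_iw_i\one_{U_i}$. For a point $(\tau,x)$ of depth $j$,
\[
\int\frac{\one_{U_i}(\tau,y)}{|x-y|^{d-1}}\,dy\le C\sigma^{di}+C\begin{cases}\ell_i,&i\le j+1,\\ \ell_i^d\,\ell_{j+1}^{1-d},&i\ge j+2.\end{cases}
\]
Indeed, by \eqref{stagger}, the cubes of level $0$ farther than $\ell_0$ from $x$ contribute at most $C\sigma^{di}$. The other cubes contain at most $C$ boxes of level $i$ at time $\tau$. If $i\ge j+2$, these boxes are at distance at least $\ell_{j+1}/2$ from $x$, because $(\tau,x)\notin U_{j+1}$.

By \eqref{param}, $w_i\sigma^i$ increases geometrically and $w_i\sigma^{di}$ decreases geometrically. Multiply the bound above by $w_i$, sum over $i$ and use \eqref{neumann}. The result is at most $C(w_0+w_j\ell_j)\le Cw_j\sigma^j$.
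\end{proof}

\begin{proof}[Proof of Proposition \ref{subsol}]
Consider the linear equation
\begin{equation}\label{fixed}
f=-g\big(F+A^c_{00}\nabla\phi^*\big)-g(\varrho-1)\nabla\varphi_f.
\end{equation}
At depth $j$ the first term is bounded by $C\lambda^j$, while $\theta_j\mathsf f_j\ge\ell_0^{-1/2}r_0\lambda^j$. So its norm is at most $C\ell_0^{1/2}/r_0$. By Lemma \ref{field}, the norm of the second term is at most
\[
C\|f\|\sup_j\frac{\lambda^jr_j\sigma^j}{\mathsf f_j}=C\|f\|\,\frac{\ell_0}{c_0^2}\sup_j\big(\lambda\sigma^2\mu^{-2}\big)^j\le C\ell_0\|f\|.
\]
These bounds are uniform in $J$. For small $\ell_0$, the contraction principle therefore solves \eqref{fixed} with $\|f\|\le1$.

Let $(A,\psi)$ correspond to this $f$, and define
\[
A^d=A-\tfrac12H[\psi],\qquad\rho_\pm=\rho_\pm^*+A^c_{00}\pm A^d_{00},\qquad\varphi=\varphi_f+\psi.
\]
The two masses are equal, $\varrho=\frac12(\rho_++\rho_-)$, and $\phi=N*(\rho_+-\rho_-)=\phi^*+\varphi$. By \eqref{fixed},
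\begin{equation}\label{Ad}
\Div A^d=(0,-g\mathcal G),\qquad\mathcal G=F+A^c_{00}\nabla\phi^*+(\varrho-1)\nabla\varphi.
\end{equation}

The Maxwell stress $\mathsf M(\phi)=\frac12|\nabla\phi|^2\mathrm{Id}-\nabla\phi\otimes\nabla\phi$ has divergence $(\rho_+-\rho_-)\nabla\phi$. This identity holds against tangent test fields, because $\phi(\tau)\in W^{2,p}(\Omega)$ for all $p<\infty$ and its normal derivative vanishes. Thus $\pm\rho_\pm\nabla\phi=\pm\varrho\nabla\phi+\frac12\nabla\cdot\mathsf M(\phi)$. Subtracting the same identity for the frozen state and using \eqref{frozen}, one finds
\begin{gather*}
\nabla p_\pm(\rho_\pm)\pm\rho_\pm\nabla\phi=\pm\mathcal G+\nabla\cdot\mathsf R_\pm,\\
\mathsf R_\pm=\big(p_\pm(\rho_\pm)-p_\pm(\rho^*_\pm)\pm\varphi\big)\mathrm{Id}+\tfrac12\big(\mathsf M(\phi)-\mathsf M(\phi^*)\big).
\end{gather*}
Together with \eqref{Ad}, this shows that the continuous fields
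\[
\mathbf A_\pm=\diag(\rho_\pm^*,r_0c_0^2\,\mathrm{Id})+A^c\pm A^d-\diag(0,g\mathsf R_\pm)
\]
solve \eqref{sub}.

It remains to check positivity and smallness. At depth $j$, Lemmas \ref{solver} and \ref{field} give $|A^d|\le C\theta_0D_j$ and $|\varphi|+|\nabla\varphi|\le Cr_j\sigma^j$. For small $\ell_0$, \eqref{Ac} then yields
\[
D_0+A^c\pm A^d\ge\tfrac38D_j,\qquad\rho_\pm\ge\rho_\pm^*-r_0\ge\tfrac14,\qquad|\rho_\pm-\rho_\pm^*|\le Cr_j.
\]
By \eqref{subcrit} and the inequality $\lambda\sigma^2\le\mu^2$, the entries of $g\mathsf R_\pm$ are bounded by
\[
C\big(r_j+r_j^\gamma+r_j^2\sigma^{2j}\big)\le Cr_j\mu^{2j}=Cc_0^{-2}\,r_jc_j^2.
\]
Hence $\mathbf A_\pm\ge\frac14D_j$ if $c_0$ is large.

The same bounds show that the integrand in Proposition \ref{subsol} is at most $Cr_jc_j^2$ at depth $j$. By \eqref{stagger}, at any time the points of depth $j$ have measure at most $C\sigma^{dj}$. The integral is therefore at most
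\[
Cr_0c_0^2\sum_j(\lambda\mu^2\sigma^d)^j=Cr_0c_0^2\sum_jk^{-\delta j}\le Cr_0c_0^2,
\]
which is below $\eta$ when $r_0$ is small.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} N. J. Alves, \emph{The role of Riesz potentials in the weak-strong uniqueness for Euler-Poisson systems}, arXiv:2205.07289.

\bibitem{AGT} N. J. Alves, L. Grafakos and A. E. Tzavaras, \emph{A bilinear fractional integral operator for Euler-Riesz systems}, arXiv:2409.18309.

\bibitem{AH} N. J. Alves and J. Haskovec, \emph{High-friction limit for bipolar Euler-Riesz systems}, arXiv:2509.05742.

\bibitem{AT} N. J. Alves and A. E. Tzavaras, \emph{The relaxation limit of bipolar fluid models}, Discrete Contin. Dyn. Syst. 42 (2022), 211--237. Statements are numbered as in arXiv:2012.14203.

\bibitem{AT2} N. J. Alves and A. E. Tzavaras, \emph{Zero-electron-mass and quasi-neutral limits for bipolar Euler-Poisson systems}, arXiv:2305.00340.

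\bibitem{Ch} N. Chaudhuri, \emph{Generalized solution and weak-strong uniqueness for a barotropic Euler-Riesz system}, arXiv:2608.01872.

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{On admissibility criteria for weak solutions of the Euler equations}, Arch. Ration. Mech. Anal. 195 (2010), 225--260.

\bibitem{DFM} D. Donatelli, E. Feireisl and P. Marcati, \emph{Well/ill posedness for the Euler-Korteweg-Poisson system and related problems}, Comm. Partial Differential Equations 40 (2015), 1314--1335.

\bibitem{Fe} E. Feireisl, \emph{Weak solutions to problems involving inviscid fluids}, arXiv:1503.04102.

\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations}, 2nd ed., Springer, 2011.

\bibitem{Ke} C. E. Kenig, \emph{Harmonic Analysis Techniques for Second Order Elliptic Boundary Value Problems}, CBMS 83, Amer. Math. Soc., 1994.

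\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LT13} C. Lattanzio and A. E. Tzavaras, \emph{Relative entropy in diffusive relaxation}, SIAM J. Math. Anal. 45 (2013), 1563--1584.

\bibitem{LT17} C. Lattanzio and A. E. Tzavaras, \emph{From gas dynamics with large friction to gradient flows describing diffusion theories}, Comm. Partial Differential Equations 42 (2017), 261--290.

\bibitem{Se18} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.

\bibitem{Se19} D. Serre, \emph{Compensated integrability. Applications to the Vlasov-Poisson equation and other models in mathematical physics}, arXiv:1803.02641.

\bibitem{Se23} D. Serre, \emph{Mixed determinants, compensated integrability and new a priori estimates in gas dynamics}, arXiv:2302.06234.

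\bibitem{Se24} D. Serre, \emph{Compensated integrability in bounded domains; applications to gases}, arXiv:2409.12511.

\bibitem{Wa} Z. Wang, \emph{A critical density estimate for the Vlasov-Poisson system: energy conservation and moment propagation}, arXiv:2607.26840.

\end{thebibliography}

\end{document}
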